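\documentclass{article}
\usepackage[a4paper, total={6.2in, 9.6in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage[colorlinks]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0em}{ }
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\Pgeq}[1]{\Phi^{\geq #1}}
\DeclareMathOperator{\hgt}{ht}
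\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sym}{Sym}

\title{Slopes and pre-canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We factor the Kostka--Foulkes matrix of a root system according to a rational parameter, the slope. In types $A$, $B$ and $C$, every nonzero entry of every factor is a single power of $q$. In type $A$ the partial products at the integers give the pre-canonical bases. We deduce a closed positive formula for all their transition matrices, and we prove the conjecture of Arias, Plaza and Sagurie that their dual bases consist of Catalan functions. In types $B$ and $C$ we obtain the graded atomic decomposition. For an arbitrary root system we compute the pre-canonical transition matrices in an explicit stable range.
\end{abstract}

\section{Introduction}

This paper computes the transition matrices between the pre-canonical bases $\bN^1,\bN^2,\ldots$ of Libedinsky, Patimo and Plaza \cite{LPP}. These bases lead from the standard basis $\bH_\lambda=\bN^1_\lambda$ of the spherical Hecke algebra to its Kazhdan--Lusztig basis $\underline{\bH}_\lambda$. Write
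\[\bN^{i+1}_\lambda=\sum_\mu P_i(\lambda,\mu)\,\bN^i_\mu .\]
In type $A_n$ the matrix $P_i$ was found in \cite{LPP} for $i=1$, for $i\geq n/2+1$ and for $n\leq 4$, and it was conjectured to be always positive. Plaza and Sagurie \cite{PS} proved that conjecture by means of a recursive algorithm. We show that the integer $i$ can be replaced by a rational parameter, and that each of the resulting smaller steps has a closed form. The refined bases are also positive in types $B$ and $C$, where the original ones are not.

\subsection{A first example.}
Let $\Phi$ be of type $A_5$ and put $\alpha_{j,k}=\alpha_j+\cdots+\alpha_k$. To expand $\bN^3_\lambda$ in the basis $\bN^2$, start at $\lambda$ and go through the following rows from top to bottom.
\[
\begin{array}{c|c|c|c}
\text{slope}&\text{roots}&\text{coordinates that must vanish}&\text{factor per root}\\ \hline
2&\alpha_{j,j+1}&\text{none}&q\\
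5/3&\alpha_{1,5}&2,\ 4&q^3\\
3/2&\alpha_{j,j+2}&j+1&q^2\\
4/3&\alpha_{j,j+3}&j+1,\ j+2&q^3\\
5/4&\alpha_{1,5}&2,\ 3,\ 4&q^4
\end{array}
\]
In each row subtract a multiset of the listed roots, possibly empty, so as to reach a dominant weight. A root may be used only if the listed coordinates, in the basis of fundamental weights, vanish before and after that row. Then $P_2(\lambda,\mu)$ is the weighted number of ways of ending at $\mu$. For instance, $\bN^3_{\alpha_{1,5}}=\bN^2_{\alpha_{1,5}}+(q^3+q^4)\bN^2_0$.

\subsection{Slope bases.}
Let $\Phi$ be an irreducible reduced root system, with weight lattice $X$, dominant weights $X^+$ and Weyl group $W_f$. Let $\Phi^i$ and $\Pgeq{i}$ be the sets of roots of height $i$ and of height at least $i$. The Kostka--Foulkes matrix $K$ is defined by $\underline{\bH}_\lambda=\sum_\mu K(\lambda,\mu)\bH_\mu$.

We say that a term $q^d$ in an off-diagonal entry $(\lambda,\mu)$ of a matrix has \emph{slope} $\hgt(\lambda-\mu)/d$. By Lemma \ref{factor} there is a unique factorization
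\[K=\prod_{\kappa\geq 1}Z_\kappa ,\]
in which the rational number $\kappa$ decreases from left to right, and $Z_\kappa$ is unitriangular with all terms of slope $\kappa$. We write $Z_{\leq\kappa}$, $Z_{>\kappa}$, etc.\ for the partial products.

\begin{definition}[Slope bases]
For $\kappa\geq0$ and $\lambda\in X^+$ put $\bS^\kappa_\lambda:=\sum_\mu Z_{\leq\kappa}(\lambda,\mu)\,\bH_\mu$.
\end{definition}

In every type $\bS^0$ is the standard basis, $\bS^1$ is the atomic basis $\bN^2$, and $\bS^\kappa_\lambda=\underline{\bH}_\lambda$ for large $\kappa$. Moreover, $\bS^k_\lambda=\bN^{k+1}_\lambda$ when $k$ is an integer and $\lambda$ is far from the walls (see Section \ref{S2}).

\subsection{Main results.}
Suppose first that $\Phi$ is of type $A_n$. Let $\kappa=h/d\geq1$ be a fraction in lowest terms and let $\lambda,\mu\in X^+$. We write $\mu\leq_\kappa\lambda$ if $\lambda-\mu=\sum_jc_j\alpha_{j,j+h-1}$ with $c_j\in\N$, and
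\begin{equation}\label{order}
c_j>0\quad\Longrightarrow\quad\langle\lambda,\alpha^\vee_{j+\lfloor t\kappa\rfloor}\rangle=\langle\mu,\alpha^\vee_{j+\lfloor t\kappa\rfloor}\rangle=0\quad\text{for }t=1,\ldots,d-1 .
\end{equation}
For an integer $\kappa$ the condition \eqref{order} is empty, and $\leq_\kappa$ is the order of \cite{LPP}.

\begin{theorem}\label{mainA}
In type $A_n$ we have $\bN^{k+1}=\bS^k$ for every integer $k\geq0$. The entry $Z_\kappa(\lambda,\mu)$ is $q^{\hgt(\lambda-\mu)/\kappa}$ if $\mu\leq_\kappa\lambda$, and is zero otherwise. Consequently, for $2\leq i\leq n$,
\[
P_i(\lambda,\mu)=\sum_{\lambda=\nu_0\geq_{\kappa_1}\nu_1\geq_{\kappa_2}\cdots\geq_{\kappa_r}\nu_r=\mu}\ \prod_{s=1}^r q^{\hgt(\nu_{s-1}-\nu_s)/\kappa_s},
\]
where $\kappa_1>\cdots>\kappa_r$ are the fractions in $(i-1,i]$ with numerator at most $n$.
\end{theorem}

If $i\geq n/2+1$, the only such fraction is $i$, and we recover \cite[Theorem 1.4]{LPP}. In general the theorem provides the combinatorial formula sought in \cite[Remark 1.10]{LPP}, although with a different indexing set.

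Next we describe the dual bases for the bilinear form in which the $\underline{\bH}_\lambda$ are orthonormal. For $\Psi\subset\Phi^+$, let $\bC^\Psi_\mu$ be the Catalan function defined in \eqref{catalan}. We write weights of type $A_n$ as vectors $(\mu_1,\ldots,\mu_{n+1})$.

\begin{theorem}\label{mainCat}
In type $A_n$, for $k\geq1$, the basis dual to $\bN^{k+1}$ is $\{\bC_\mu^{\Psi(\mu)}\}$, where
\[\Psi(\mu)=\Pgeq{k+1}\cup\{\epsilon_j-\epsilon_{j+k}\ :\ 2\leq j\leq n+1-k,\ \mu_{j-1}=\mu_j\}.\]
\end{theorem}

This is Conjecture A of Arias, Plaza and Sagurie \cite{APS}, who proved it for $\bN^2$. As they observe, together with \cite{BMP} it expresses the coefficients of $\underline{\bH}_\lambda$ in any pre-canonical basis through the charge of katabolizable tableaux.

\begin{theorem}\label{mainBC}
In types $B_n$ and $C_n$ every nonzero entry $Z_\kappa(\lambda,\mu)$ equals $q^{\hgt(\lambda-\mu)/\kappa}$. Hence $\bS^{\kappa'}_\lambda\in\sum_\mu\N[q]\,\bS^\kappa_\mu$ whenever $\kappa'\geq\kappa$. In particular, $\underline{\bH}_\lambda\in\sum_\mu\N[q]\,\bN^2_\mu$ for all $\lambda\in X^+$.
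\end{theorem}

The nonzero entries are determined in Theorem \ref{uniform}. The last assertion is the graded atomic decomposition. It was known in type $C_2$ \cite{PT}, and there are results for large rank in \cite{LL}. Its specialization at $q=1$ was proved by Hindi and Sch\"utzer \cite{HS} for every Dynkin diagram that is a path.

Our last result answers the question about a stable range in \cite[Remark 1.8]{LPP}. Let $r_\Phi\in\{1,2,3\}$ be the ratio of the squared lengths of the long and short roots. Let $\Sigma_i$ be the sum of the roots in $\Pgeq{i}$, and let $g_i$ be the least natural number such that $\langle\Sigma_i,\alpha^\vee\rangle\leq g_i+1$ for all simple roots $\alpha$.

\begin{theorem}\label{mainStable}
Let $\Phi$ be arbitrary.
\begin{enumerate}
\item Let $i\geq2$, and assume that $\langle\mu,\alpha^\vee\rangle\geq(r_\Phi+1)g_i$ for all simple roots $\alpha$. Then, for every $\lambda\in X^+$, the entry $P_i(\lambda,\mu)$ is $q^{\hgt(\lambda-\mu)/i}$ if $\lambda-\mu\in\N\Phi^i$, and is zero otherwise. If $\Phi$ is simply laced, the assumption holds as soon as all $\langle\mu,\alpha^\vee\rangle\geq4$.
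\item All entries of all the matrices $P_i$ lie in $\N[q]$ if and only if $\Phi$ is of type $A$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{mainBC} is false in types $D$ and $E$, because the atomic decomposition fails there (\cite{LL,HS}; see also Section \ref{S5}). We do not know whether it holds in types $F_4$ and $G_2$. Its last assertion is known for $G_2$ \cite{MPR}. We do not claim that the bound in Theorem \ref{mainStable} is optimal. A stable range for the atomic numbers at $q=1$ is given in \cite{HS}.
\end{remark}

\begin{remark}
The slope turns out to be the level of an affine Demazure character, and the proof draws on several earlier ideas. Divided differences with rounded real exponents are used by Sahi, Stokman and Venkateswaran \cite{SSV}. Wall-crossing in a slope parameter comes from the theory of stable envelopes; see \cite{KW}. Proposition \ref{atoms} is close to the description of the Chevalley formula by Lakshmibai--Seshadri paths \cite{Lit,PR}.

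We claim no novelty for what happens at level one. There Demazure characters are specialized Macdonald polynomials, by Sanderson \cite{San} and Ion \cite{Ion}. Gerber, Ion, Lecouvey and Lenart \cite{GILL} relate these to Kostka--Foulkes polynomials through dual Cauchy identities, as we do. Positive formulas for $K$ in type $C$, and for spin weights in type $B$, are due to Choi, Kim and Lee \cite{CKL}.
\end{remark}

\subsection{Structure of the paper.}
Section \ref{S2} constructs the slope bases. In Section \ref{S3} we obtain a degree estimate from Lagrange interpolation. It identifies the pre-canonical bases of type $A$ with slope bases and proves Theorem \ref{mainCat}. In Section \ref{S4} we compute the matrices $Z_\kappa$ by varying the level of a Demazure character, which proves Theorems \ref{mainA} and \ref{mainBC}. Section \ref{S5} proves Theorem \ref{mainStable}. No result of \cite{PS}, \cite{APS} or \cite{HS} is used.

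\section{Definition of the slope bases}\label{S2}

\subsection{Characters and Catalan functions.}
We use the Satake isomorphism to work in $\Z[q][X]^{W_f}$. Put
\[\chi(f)=\sum_{w\in W_f}w\Bigl(f\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})^{-1}\Bigr),\qquad\chi_\gamma=\chi(e^\gamma),\qquad\hgt(\gamma)=\langle\gamma,\rho^\vee\rangle.\]
For $\lambda\in X^+$ we have $\underline{\bH}_\lambda=\chi_\lambda$. If $\gamma\in X$ is not dominant, then
\begin{equation}\label{straighten}
\chi_\gamma=0\qquad\text{or}\qquad\chi_\gamma=\pm\chi_\nu\ \text{ with }\nu\in X^+,\ \nu>\gamma .
\end{equation}
Let $W_\lambda(q)$ be the Poincar\'e polynomial of the stabilizer of $\lambda$. By \cite[Definition 1.1 and Theorem 1.2]{LPP}, for $i\geq2$,
\[\bN^i_\lambda=\chi\Bigl(e^\lambda\prod_{\alpha\in\Pgeq{i}}(1-qe^{-\alpha})\Bigr),\qquad W_\lambda(q)\,\bH_\lambda=\chi\Bigl(e^\lambda\prod_{\alpha\in\Phi^+}(1-qe^{-\alpha})\Bigr),\]
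and $\bN^2_\lambda=\sum_{\mu\leq\lambda}q^{\hgt(\lambda-\mu)}\bH_\mu$. For $\Psi\subset\Phi^+$ and $\mu\in X^+$ define the power series in $q$
\begin{equation}\label{catalan}
\bC^\Psi_\mu=\chi\Bigl(e^\mu\prod_{\alpha\in\Psi}(1-qe^{\alpha})^{-1}\Bigr).
\end{equation}
In type $A$, keeping only the characters indexed by partitions gives the Catalan function of \cite{APS}.

Define a bilinear form by $(\chi_\lambda\mid\chi_\mu)=\delta_{\lambda\mu}$ for $\lambda,\mu\in X^+$. The formula for $K$ in terms of the $q$-Kostant partition function \cite{Kat} says that $K(\lambda,\mu)=(\chi_\lambda\mid\bC_\mu^{\Phi^+})$. So, with $\Omega=\prod_{\alpha\in\Phi}(1-qe^\alpha)$,
\begin{equation}\label{HL}
(\bH_\lambda\mid\bC_\mu^{\Phi^+})=\delta_{\lambda\mu},\qquad\Omega\,\bC_\mu^{\Phi^+}=W_\mu(q)\,\bH_\mu .
\end{equation}

\subsection{Factorization by slopes.}
Consider matrices over $\Z[q]$, indexed by a subset of $X^+$, that have ones on the diagonal and whose other entries $(\lambda,\mu)$ vanish unless $\hgt(\lambda-\mu)>0$. For an interval $I\subset(0,\infty]$, let $G_I$ be the set of such matrices all of whose slopes lie in $I$. It is a group, because $(h+h')/(d+d')$ lies between $h/d$ and $h'/d'$.

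\begin{lemma}\label{factor}
Every $M\in G_I$ is uniquely a product of matrices $M_\kappa\in G_{\{\kappa\}}$, taken in decreasing order of $\kappa\in(0,\infty]$. We have $M_\kappa=1$ for $\kappa\notin I$. If $M$ is triangular for the dominance order, so are its factors.
\end{lemma}
\begin{proof}
An off-diagonal entry $(\lambda,\mu)$ of the product is $\sum_\kappa M_\kappa(\lambda,\mu)$ plus products of entries with smaller height differences. By induction this determines $\sum_\kappa M_\kappa(\lambda,\mu)$, and sorting its terms by slope determines each summand. The same induction gives the other assertions.
\end{proof}

For $\mu<\lambda$, the polynomial $K(\lambda,\mu)$ is monic of degree $\hgt(\lambda-\mu)$ and has no constant term. So $K\in G_{[1,\infty)}$, the factors $Z_\kappa$ are defined, and $Z_1(\lambda,\mu)=q^{\hgt(\lambda-\mu)}$ for $\mu\leq\lambda$. Thus $\bS^1=\bN^2$.

\begin{lemma}\label{criterion}
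Let $k\geq1$ be an integer. If every term $q^d\chi_\nu$ of $\bN^{k+1}_\lambda-\chi_\lambda$ satisfies $\hgt(\lambda-\nu)>kd$, then $\bN^{k+1}_\lambda=\bS^k_\lambda$.
\end{lemma}
\begin{proof}
Give $q^d\chi_\nu$ the degree $\hgt(\nu)+kd$. By \eqref{straighten}, all terms of
\[\Omega^{-1}\bN^{k+1}_\lambda=\chi\Bigl(e^\lambda\prod_{\alpha\in\Phi,\ \hgt(\alpha)\geq-k}(1-qe^\alpha)^{-1}\Bigr)\]
have degree at least $\hgt(\lambda)$. By \eqref{straighten} and \eqref{HL}, $\Omega^{-1}\bH_\nu$ is $\chi_\nu$ plus terms of higher degree. Comparing lowest degrees, we see that every term $q^d\bH_\nu$ of $\bN_\lambda^{k+1}$ satisfies $\hgt(\lambda-\nu)\leq kd$.

The matrix $Z_{\leq k}^{-1}$ expresses the $\bH_\nu$ in the basis $\bS^k$. So the same inequality holds for every term $q^d\bS^k_\nu$ of $\bN^{k+1}_\lambda-\bS^k_\lambda$. The matrix $Z_{>k}$ expresses the $\chi_\nu$ in the basis $\bS^k$, so by hypothesis every such term also satisfies $\hgt(\lambda-\nu)>kd$. Hence there are no such terms.
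\end{proof}

In any type the hypothesis holds when $\lambda$ is far from the walls, since then no straightening occurs.

\section{Integer slopes in type \texorpdfstring{$A$}{A}}\label{S3}

In this section $\Phi$ is of type $A_n$ and $N=n+1$. We represent weights by vectors in $\Z^N$ and put $x_j=e^{\epsilon_j}$.

\begin{prop}\label{integer}
Let $k\geq1$ be an integer and let $\lambda,\mu\in X^+$.
\begin{enumerate}
\item We have $\bN^{k+1}_\lambda=\bS^k_\lambda$.
\item Let $J$ be any subset of $\{b: k<b\leq N,\text{ and }b=N\text{ or }\mu_b>\mu_{b+1}\}$, and let $\Psi=\Pgeq{k}\setminus\{\epsilon_{b-k}-\epsilon_b:b\in J\}$. Then $(\bN^{k+1}_\lambda\mid\bC^\Psi_\mu)$ is $q^{\hgt(\lambda-\mu)/k}$ if $\lambda-\mu\in\N(\Psi\cap\Phi^k)$, and is zero otherwise.
\item For $J=\emptyset$ this pairing equals $Z_k(\lambda,\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainCat}]
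Take $J$ as large as possible. Suppose that $\lambda=\mu+\sum c_j(\epsilon_j-\epsilon_{j+k})$ is dominant, with $c_j\in\N$ not all zero. Let $j$ be maximal with $c_j>0$ and put $b=j+k$. If $b<N$, then $\mu_b>\lambda_b\geq\lambda_{b+1}=\mu_{b+1}$. So in all cases $b\in J$. Since $\Phi^k$ is linearly independent, $\lambda-\mu\notin\N(\Psi\cap\Phi^k)$. Therefore $(\bN^{k+1}_\lambda\mid\bC^\Psi_\mu)=\delta_{\lambda\mu}$. The diagram automorphism $\epsilon_j\mapsto-\epsilon_{N+1-j}$ turns this into the theorem.
\end{proof}

\subsection{A degree estimate.}
Let $\se_b^{(j)}$ be the $b$-th elementary symmetric polynomial in $x_1,\ldots,x_j$, and let $\bar\se_b^{(j)}$ be the one in $x_1^{-1},\ldots,x_j^{-1}$. Put $\sn(\nu)=\sum_j(j-1)\nu_j$, so that $\hgt(\lambda-\nu)=\sn(\nu)-\sn(\lambda)$ when $\lambda$ and $\nu$ have the same size. For a partition $\lambda$ with conjugate $\lambda'$,
\begin{equation}\label{columns}
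x^\lambda=\prod_s\se^{(\lambda'_s)}_{\lambda'_s},\qquad\sn(\lambda)=\sum_s\binom{\lambda'_s}{2}.
\end{equation}
We write $\binom p2=p(p-1)/2$ and $p_+=\max(p,0)$ for all $p\in\Z$, and we set
\[\phi_j(c)=\binom{j-1}{2}-\binom{j-1-c}{2}=(j-1)c-\binom{c+1}{2}.\]

\begin{lemma}\label{key}
Let $f=\prod_s\se_{b_s}^{(j_s)}$ with $0\leq b_s\leq j_s\leq N$, and let $c,r\in\N^N$. If $\chi_\nu$ occurs in $\chi\bigl(f\,x^c\prod_j\bar\se^{(j-1)}_{r_j}\bigr)$, then
\[\sn(\nu)\geq\sum_s\binom{b_s}{2}+\sum_{j=1}^N\bigl(\phi_j(c_j)-\phi_j(r_j)+(c_j-r_j)_+\bigr).\]
\end{lemma}
\begin{proof}
Let $\Sym_j$ be the operator $\chi$ for the variables $x_1,\ldots,x_j$. For $0\leq t\leq j-1$, Lagrange interpolation gives
\[\Sym_j\Bigl(x_j^t\prod_{a<j}(1-u/x_a)\Bigr)=\sum_{l\leq j}x_l^t\prod_{a\leq j,\ a\neq l}\frac{x_a-u}{x_a-x_l}=u^t .\]
Taking the coefficient of $u^{r_j}$, we get
\begin{equation}\label{lagrange}
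\Sym_j\bigl(x_j^t\,\bar\se_{r_j}^{(j-1)}\bigr)=(-1)^t\delta_{t,r_j}\qquad(0\leq t\leq j-1).
\end{equation}

Let $f_j$ be the product of the factors of $f$ with $j_s=j$. Put $F_0=1$ and
\[F_j=f_j\cdot\Sym_j\bigl(x_j^{c_j}\,\bar\se^{(j-1)}_{r_j}F_{j-1}\bigr).\]
Then $F_N$ is the function in the statement. Call $\sum_l\binom{a_l}2$ the \emph{cost} of a product $\prod_l\se^{(j)}_{a_l}$. We claim that if $F$ is such a product in $j-1$ variables, then $\Sym_j(x_j^{c_j}\bar\se_{r_j}^{(j-1)}F)$ is a combination of such products in $j$ variables, whose costs exceed that of $F$ by at least $\phi_j(c_j)-\phi_j(r_j)+(c_j-r_j)_+$.

Let $t\geq0$, $0\leq b\leq j-1$ and $p=j-1-t$. The relation $\se_b^{(j)}=\se_b^{(j-1)}+x_j\se_{b-1}^{(j-1)}$ gives
\[
x_j^t\,\se_b^{(j-1)}=
\begin{cases}
\sum_{l=0}^{b}(-1)^l\,x_j^{t+l}\,\se^{(j)}_{b-l}&\text{if }b\leq p,\\[3pt]
\sum_{l=1}^{j-b}(-1)^{l-1}x_j^{t-l}\,\se^{(j)}_{b+l}&\text{if }b>p.
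\end{cases}
\]
In the first case the new exponent of $x_j$ lies in $[t,j-1]$, and the quantity $\binom b2+\phi_j(t)$ increases by $l(p-b)\geq0$. In the second case the new exponent lies in $[0,t-1]$, and that quantity increases by $l(b-p)\geq l$. In both cases the increase is nonnegative and is at least the drop of the exponent.

Append $c_j$ factors $\se_0^{(j-1)}=1$ to $F$. Starting from $x_j^{c_j}F$, apply the rule to the factors one at a time. An exponent larger than $j-1$ drops at each step, and an exponent in $[0,j-1]$ stays there. So all final exponents lie in $[0,j-1]$. By \eqref{lagrange} only the terms with final exponent $r_j$ survive. This proves the claim.

Thus $F_N$ is a combination of products $\prod_l\se_{a_l}^{(N)}$ whose cost is at least the asserted bound. If $\chi_\nu$ occurs in such a product, then $\nu'$ dominates the partition formed by the $a_l$. Hence $\sn(\nu)\geq\sum_l\binom{a_l}2$ by convexity.
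\end{proof}

\subsection{Proof of Proposition \ref{integer}.}
After adding multiples of $(1,\ldots,1)$, we may assume that $\lambda$ and $\mu$ are partitions and that $\mu_N\geq N$.

\emph{Part 1.} Expanding $\prod_{j\leq N-k}\prod_{a<j}(1-qx_{j+k}/x_a)$ gives
\[\bN^{k+1}_\lambda=\sum_r(-q)^{|r|}\,\chi\Bigl(x^\lambda x^c\prod_j\bar\se_{r_j}^{(j-1)}\Bigr).\]
Here $r_j=0$ for $j>N-k$, $c_{j+k}=r_j$, and $c_j=0$ for $j\leq k$. Note that $\phi_{j+k}(t)-\phi_j(t)=kt$. By \eqref{columns} and Lemma \ref{key}, any $\chi_\nu$ in the summand indexed by $r$ satisfies
\[\hgt(\lambda-\nu)\geq k|r|+\sum_j(c_j-r_j)_+ .\]
If $r\neq0$ the last sum is positive, since $|c|=|r|$ and $c\neq r$. So Lemma \ref{criterion} applies.

\emph{Part 2.} Put $t_j=j+k$ if $j+k\in J$, and $t_j=\min(j+k-1,N)$ otherwise. Then
\begin{equation}\label{koszul}
(1-q)^N\Omega\,\bC^\Psi_\mu=\chi\Bigl(x^\mu\prod_j\prod_{a\leq t_j}(1-qx_j/x_a)\Bigr)=\sum_{c}(-q)^{|c|}\,\chi\Bigl(x^\mu x^c\prod_j\bar\se_{c_j}^{(t_j)}\Bigr),
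\end{equation}
where $0\leq c_j\leq t_j$. We put each summand in the form of Lemma \ref{key}. If $j+k\leq N$ and $j+k\notin J$, set $r_{j+k}=c_j$. Set all other entries of $r$ to zero. Each remaining $j$ has $t_j\in J\cup\{N\}$, so we can assign to it its own column of $\mu$ of length $t_j$. We merge the corresponding two factors:
\[\se^{(t_j)}_{t_j}\,\bar\se^{(t_j)}_{c_j}=\se^{(t_j)}_{t_j-c_j}.\]
This lowers $\sum_s\binom{b_s}2$ by $\phi_{t_j+1}(c_j)$.

So every $j$, of either kind, contributes $\phi_j(c_j)-\phi_{t_j+1}(c_j)=-(t_j+1-j)c_j$ to the bound in Lemma \ref{key}. Hence any $\chi_\nu$ in the summand satisfies
\[\hgt(\nu-\mu)-k|c|\ \leq\sum_{j+k\in J}c_j-\sum_j(c_j-r_j)_+\ \leq\ |c|-|r|-\sum_j(c_j-r_j)_+\ \leq\ 0 .\]
If $J=\emptyset$ and $c\neq0$, the second expression is negative, because the least $j$ with $c_j>0$ has $r_j=0$.

Now expand \eqref{koszul} in the basis $\bH_\nu$, and divide the coefficient of $\bH_\nu$ by $(1-q)^NW_\nu(q)$. These operations only lower weights and raise powers of $q$. By \eqref{HL} we obtain
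\begin{equation}\label{U}
\bC^\Psi_\mu=\sum_\nu U(\nu,\mu)\,\bC_\nu^{\Phi^+},\qquad\hgt(\nu-\mu)\leq kd\ \text{ for every term $q^d$ of }U(\nu,\mu).
\end{equation}
For $J=\emptyset$ the inequality is strict unless $\nu=\mu$ and $d=0$. By Part 1,
\[T(\lambda,\mu):=(\bN^{k+1}_\lambda\mid\bC^\Psi_\mu)=\sum_\nu Z_{\leq k}(\lambda,\nu)\,U(\nu,\mu).\]
So every term $q^d$ of $T(\lambda,\mu)$ has $\hgt(\lambda-\mu)\leq kd$.

On the other hand, $\bC^\Psi_\mu$ is the sum of $q^d\chi_{\mu+\beta_1+\cdots+\beta_d}$ over all multisets $\{\beta_1,\ldots,\beta_d\}$ in $\Psi$. Pair one summand with $\bN^{k+1}_\lambda=\sum_\nu Z_{>k}^{-1}(\lambda,\nu)\chi_\nu$. By \eqref{straighten}, the result involves only powers $q^{d'}$ with $\hgt(\lambda-\mu)>kd'$, unless all $\beta_l$ have height $k$ and $\mu+\sum\beta_l=\lambda$. In that case the result is $q^d$, and there is at most one such multiset. Together with the previous paragraph, this proves Part 2.

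\emph{Part 3.} Take $J=\emptyset$ for all $\mu$. We have $T\in G_{\{k\}}$ by Part 2, and $U=Z_{\leq k}^{-1}T$ lies in $G_{(0,k)}$ by the strict form of \eqref{U}. Since $Z_{\leq k}=TU^{-1}$, Lemma \ref{factor} gives $T=Z_k$. \qed

\section{Rational slopes in types \texorpdfstring{$A$, $B$ and $C$}{A, B and C}}\label{S4}

\subsection{An auxiliary affine root system.}\label{aux}
Fix $m\geq4$, and let $\varepsilon_1,\ldots,\varepsilon_m$ be an orthonormal basis of $\R^m$. We distinguish four cases. In type $B_n$, case $B$ refers to the weights in $\Z^n$, and case $B'$ to those in $(\Z+\frac12)^n$. In each case we define a set $R$ of affine roots and a set $L\subset\R^m$. In the table $u\neq v$.
\[
\begin{array}{c|l|c|c}
\text{case}&\qquad R&R_0&L\\ \hline
A&\varepsilon_u-\varepsilon_v+\Z\delta&A_{m-1}&\Z^m\\
C&\pm\varepsilon_u\pm\varepsilon_v+\Z\delta,\quad\pm2\varepsilon_u+2\Z\delta&C_m&\Z^m\\
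B&\pm\varepsilon_u\pm\varepsilon_v+\Z\delta,\quad\pm2\varepsilon_u+(2\Z+1)\delta&D_m&(\Z+\frac12)^m\\
B'&\text{the roots of case $B$ and }\pm\varepsilon_u+\Z\delta&B_m&(\Z+\frac12)^m
\end{array}
\]
These are the real roots of $A_{m-1}^{(1)}$, $A_{2m-1}^{(2)}$, $A_{2m-1}^{(2)}$ and $A_{2m}^{(2)}$, and $R_0=R\cap\R^m$. A root $\alpha+j\delta$ is positive if $j>0$, or if $j=0$ and the first nonzero coordinate of $\alpha$ is positive. Let $\beta_i$ be the simple roots, $s_i$ the simple reflections and $W$ the Weyl group of $R$. Let $Q=\Z R$, and let $\bar Q$ be its projection to $\R^m$.

We consider \emph{real} weights $\xi=a+\kappa\Lambda+d\delta$, with finite part $a\in\R^m$, level $\kappa\in\R$, and $d\in\R$. For $\beta=\alpha+j\delta$ we have
\[\langle\xi,\beta^\vee\rangle=2\,\frac{(a,\alpha)+j\kappa}{(\alpha,\alpha)},\qquad s_\beta\xi=\xi-\langle\xi,\beta^\vee\rangle\beta ,\]
and $W$ preserves $|a|^2+2\kappa d$. We write $t_i(\xi)=\langle\xi,\beta_i^\vee\rangle$ and $e^{a+d\delta}=y^aq^d$.

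Let $\kappa>0$. An \emph{inversion} of $\xi$ is a positive root $\beta$ with $\langle\xi,\beta^\vee\rangle<0$. It is \emph{integral} if this number is an integer. There are finitely many inversions, and we let $\ell^\circ(\xi)$ be the number of non-integral ones. We write $\eta\preceq\xi$ if $\eta$ is obtained from $\xi$ by repeatedly reflecting the current weight in one of its integral inversions. Put
\[I(\xi)=\{\eta\preceq\xi:\ \ell^\circ(\eta)=\ell^\circ(\xi)\}.\]
For $a,b\in L$ we write $b\trianglelefteq_\kappa a$ if $b+\kappa\Lambda+d\delta\in I(a+\kappa\Lambda)$ for some $d$.

A reflection in an inversion $\alpha+j\delta$ moves the finite part $a$ to a point of the segment $[a,s_\alpha a]$, and to an interior point if $j>0$. So it does not increase $|a|$. It also preserves the cube $[0,n+1]^m$ in case $A$, and the cube $[-n-\frac12,n+\frac12]^m$ in the other cases.

We now attach elements of $L$ to dominant weights of $\Phi$. In case $A$, let $\cB$ be the set of partitions of a fixed size with at most $n+1$ rows and $m$ columns, and put $a(\lambda)=\lambda'$. In the other cases, let $\bar\lambda$ be the partition obtained by rounding down the coordinates of $\lambda$. Let $\cB$ be the set of dominant weights in a fixed class of $X/\Z\Phi$ with $\bar\lambda_1\leq m$, and put
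\[\hat\lambda=(n-\bar\lambda'_m,\ldots,n-\bar\lambda'_1).\]
In case $C$ set $a(\lambda)=\hat\lambda$. In case $B'$ set $a(\lambda)=\hat\lambda+(\frac12,\ldots,\frac12)$. In case $B$ take the latter vector and multiply its last coordinate by $(-1)^{|\lambda|}$.

In all cases $\lambda\mapsto a(\lambda)$ is a bijection from $\cB$ onto the $R_0$-dominant points of the cube in one class of $L$ modulo $\bar Q$. Computing heights column by column gives
\begin{equation}\label{quadratic}
2\hgt(\lambda-\mu)=|a(\mu)|^2-|a(\lambda)|^2 .
\end{equation}

\begin{theorem}\label{uniform}
Let $\lambda,\mu\in\cB$ and $\kappa\geq1$. Then $Z_\kappa(\lambda,\mu)$ is $q^{\hgt(\lambda-\mu)/\kappa}$ if $a(\lambda)\trianglelefteq_\kappa a(\mu)$, and is zero otherwise.
\end{theorem}

Any two dominant weights $\mu\leq\lambda$ lie in some $\cB$, so this implies Theorem \ref{mainBC}.

\subsection{Demazure atoms of real level.}
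Define operators on the group ring of real weights by
\[\theta_ie^\xi=e^{s_i\xi}\,\frac{1-e^{\lceil t\rceil\beta_i}}{1-e^{\beta_i}},\qquad\pi_ie^\xi=e^{s_i\xi}\,\frac{1-e^{(\lfloor t\rfloor+1)\beta_i}}{1-e^{\beta_i}},\qquad t=t_i(\xi).\]
For $f\in\Z[Q]$ and $p\in\Z$ put $\partial_i^{(p)}f=(s_if-e^{p\beta_i}f)/(1-e^{\beta_i})$. Then
\begin{equation}\label{normalized}
\theta_i(e^\xi f)=e^{s_i\xi}\,\partial_i^{(\lceil t\rceil)}f,\qquad\pi_i(e^\xi f)=e^{s_i\xi}\,\partial_i^{(\lfloor t\rfloor+1)}f .
\end{equation}
Consider these operators on $e^\xi\Z[Q]$. If $t\in\Z$, then $\pi_i$ is the usual idempotent Demazure operator and $\theta_i=\pi_i-1$. If $t\notin\Z$, then $\pi_i=\theta_i$ and $\theta_i^2=0$. Indeed, $g=\partial_i^{(p)}f$ satisfies $s_ig=e^{(1-p)\beta_i}g$, so that $\partial_i^{(1-p)}g=0$. In both cases $\pi_i\theta_i=0$.

\begin{lemma}\label{braid}
The operators $\theta_i$ satisfy the braid relations.
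\end{lemma}
\begin{proof}
Let $w$ be the longest element of the finite dihedral group $\langle s_i,s_{i'}\rangle$. Let $\Theta$ be the product of the operators $\theta$ along one of the two reduced words of $w$. By \eqref{normalized}, the operator $e^{-w\xi}\Theta e^\xi$ on $\Z[Q]$ is a product of operators $\partial^{(p)}$. There is one factor for each positive root $\beta$ of the dihedral group, with $p=\lceil\langle\xi,\beta^\vee\rangle\rceil$.

Let $\mathcal E(\xi)$ be the difference of these operators for the two words. It depends only on $(t_i(\xi),t_{i'}(\xi))\in\R^2$. It is constant on the alcoves cut out by the lines $\langle\xi,\beta^\vee\rangle\in\Z$, and it does not change when both coordinates decrease slightly. It vanishes at the origin by the classical braid relations. So it suffices to show that $\mathcal E$ does not jump across a wall.

Let $\xi$ be a point at which exactly one $\beta$ has integral pairing. Across this wall, $e^{-w\xi}\Theta e^\xi$ jumps by the same expression with the factor belonging to $\beta$ replaced by $\pi-\theta=1$. If $\beta$ is not simple, this factor is in the interior of the word. Its two neighbours then form a square $\theta^2$ at a non-integral pairing, so the jump is zero. If $\beta$ is simple, the factor is first in one word and last in the other. Deleting it leaves the same word in both cases, so the two jumps agree.
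\end{proof}

Let $\xi$ have positive level. Write $\xi=w\xi^+$, where $\xi^+$ has no inversions and $w$ is as short as possible. Choose a reduced word $w=s_{i_1}\cdots s_{i_l}$ and put
\[\cA_\xi=\theta_{i_1}\cdots\theta_{i_l}e^{\xi^+},\qquad\cD_\xi=\pi_{i_1}\cdots\pi_{i_l}e^{\xi^+}.\]
By Lemma \ref{braid}, $\cA_\xi$ does not depend on the word, and $\cA_{s_i\xi}=\theta_i\cA_\xi$ when $t_i(\xi)>0$. Therefore
\begin{equation}\label{action}
\pi_i\cA_\xi=\begin{cases}
\cA_{s_i\xi}&\text{if }t_i(\xi)>0,\ t_i(\xi)\notin\Z,\\
\cA_{s_i\xi}+\cA_\xi&\text{if }t_i(\xi)\in\Z_{>0},\\
\cA_\xi&\text{if }t_i(\xi)=0,\\
0&\text{if }t_i(\xi)<0.
\end{cases}
\end{equation}
The last line follows from $\pi_i\theta_i=0$. For the third, note that $s_iw=ws_j>w$ for a simple reflection $s_j$ fixing $\xi^+$, and that $\theta_je^{\xi^+}=0$.

\begin{prop}\label{atoms}
For any choice of the reduced word, $\cD_\xi=\sum_{\eta\in I(\xi)}\cA_\eta$.
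\end{prop}
\begin{proof}
We need two properties of the order $\preceq$.

First, $\eta\preceq\xi$ implies $\ell^\circ(\eta)\leq\ell^\circ(\xi)$. We may assume that $\eta=s_\beta\xi$ for an integral inversion $\beta$ of $\xi$. The set of roots with non-integral pairing is the same for $\xi$ and $\eta$, and it is $s_\beta$-stable. Define an involution of its positive part by $\gamma\mapsto s_\beta\gamma$ if $s_\beta\gamma>0$, and $\gamma\mapsto\gamma$ otherwise. It sends inversions of $\eta$ to inversions of $\xi$. This is clear in the first case. In the second case $\langle\beta,\gamma^\vee\rangle>0$, so $\langle\xi,\gamma^\vee\rangle<\langle\eta,\gamma^\vee\rangle$.

Second, consider weights on which $t_i$ is an integer. Let $\eta^\downarrow\preceq\eta^\uparrow$ be the elements of $\{\eta,s_i\eta\}$ with $t_i\geq0$ and $t_i\leq0$ respectively. Then
\begin{equation}\label{lifting}
\eta\preceq\zeta\quad\Longrightarrow\quad\eta^\downarrow\preceq\zeta^\downarrow\ \text{ and }\ \eta^\uparrow\preceq\zeta^\uparrow .
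\end{equation}
Indeed, for a single step $\eta=s_\beta\zeta$, either $\beta=\beta_i$ or we also have $s_i\eta\preceq s_i\zeta$. In both cases \eqref{lifting} follows.

We now argue by induction on the length of the word. Assume the formula for $\xi$, and let $t_i(\xi)>0$. We compute $I(s_i\xi)$.

If $t_i(\xi)\notin\Z$, then $\eta\preceq\xi$ is equivalent to $s_i\eta\preceq s_i\xi$. Moreover $\ell^\circ(s_i\eta)=\ell^\circ(\eta)\pm1$, with the sign of $t_i(\eta)$. By the first property, $I(s_i\xi)=\{s_i\eta:\eta\in I(\xi),\ t_i(\eta)>0\}$.

If $t_i(\xi)\in\Z$, then $s_i$ preserves $\ell^\circ$. By \eqref{lifting}, $\eta\preceq s_i\xi$ is equivalent to $\eta^\downarrow\preceq\xi$. So $I(s_i\xi)=\{\eta:\eta^\downarrow\in I(\xi)\}$.

In both cases \eqref{action} shows that $\pi_i\cD_\xi=\sum_{\eta\in I(s_i\xi)}\cA_\eta$.
\end{proof}

\subsection{Varying the level.}
Let $\chi'$ be the operator $\chi$ for the root system $R_0$, and put $\chi'_a=\chi'(y^a)$. This operator is a product of Demazure operators of $R_0$, and $\chi'\pi_i=\chi'$ for $\beta_i\in R_0$. For $R_0$-dominant $a\in L$ and $\kappa>0$ put
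\[A^\kappa_a=\chi'(e^{-\kappa\Lambda}\cA_{a+\kappa\Lambda}),\qquad D^\kappa_a=\chi'(e^{-\kappa\Lambda}\cD_{a+\kappa\Lambda}).\]

\begin{lemma}\label{jump}
For small $\epsilon>0$ we have $A_a^{\kappa+\epsilon}=A_a^\kappa$ and $A_a^{\kappa-\epsilon}=D_a^\kappa$. For large $\kappa$ we have $A_a^\kappa=\chi'_a$.
\end{lemma}
\begin{proof}
Write $\xi=a+\kappa\Lambda=w\xi^+$ as above. When we compute $\cA_\xi$ or $\cD_\xi$ by \eqref{normalized}, the numbers $t$ that occur are the $-\langle\xi,\beta^\vee\rangle$, for $\beta$ an inversion of $\xi$. No inversion lies in $R_0$, so all these numbers decrease strictly with $\kappa$.

Increasing $\kappa$ slightly changes neither the inversions nor the numbers $\lceil t\rceil$. This gives the first equality. Passing to $\xi'=\xi-\epsilon\Lambda$ turns each $\lceil t\rceil$ into $\lfloor t\rfloor+1$. It may also create new inversions, with pairings in $(-1,0)$. These correspond to the inversions of $w^{-1}\xi'$. Since $\partial_i^{(1)}1=1$, we have $\cA_{w^{-1}\xi'}=e^{w^{-1}\xi'}$, and the second equality follows. For large $\kappa$ there are no inversions.
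\end{proof}

Let $Z'_\kappa$ be the matrix on $\cB$ described in Theorem \ref{uniform}. If $a$ is $R_0$-dominant and $b\trianglelefteq_\kappa a$ with $b\neq a$, then $|b|<|a|$. So $Z'_\kappa\in G_{\{\kappa\}}$ by \eqref{quadratic}. It is the identity for all but finitely many $\kappa\geq1$.

Apply $\chi'$ to Proposition \ref{atoms} with $\xi=a+\kappa\Lambda$. A weight $b+\kappa\Lambda+d\delta\in I(\xi)$ has $2\kappa d=|a|^2-|b|^2$. By the last line of \eqref{action}, it contributes zero unless $b$ is $R_0$-dominant. Hence
\[D^\kappa_{a(\mu)}=\sum_{\lambda\in\cB}Z'_\kappa(\lambda,\mu)\,A^\kappa_{a(\lambda)}.\]
Letting $\kappa$ grow from $1$ and using Lemma \ref{jump}, we obtain
\begin{equation}\label{product}
D^1_{a(\mu)}=\sum_{\lambda\in\cB}\Bigl(\prod_{\kappa\geq1}Z'_\kappa\Bigr)(\lambda,\mu)\ \chi'_{a(\lambda)},
\end{equation}
where $\kappa$ decreases from left to right.

\subsection{Level one.}
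We include a proof of the next statement because we need it in all four cases.

\begin{prop}\label{levelone}
For $\mu\in\cB$ we have $D^1_{a(\mu)}=\sum_{\lambda\in\cB}K(\lambda,\mu)\,\chi'_{a(\lambda)}$.
\end{prop}
\begin{proof}
We may take $q$ real with $0<q<1$. Let $\CT$ denote the coefficient of $y^0$, and put
\[\nabla=\prod_{\beta\in R^+}(1-e^\beta),\qquad\nabla_0=\nabla\prod_{\beta\in R_0^+}(1-e^{-\beta}).\]
On the span of the $\chi'_b$ consider the positive definite form $\CT\bigl(f(y)g(y^{-1})\nabla_0\bigr)$. By symmetrization, replacing $\nabla_0$ by $\nabla$ only rescales it. Let $a=a(\mu)$, and let $E$ be the span of the $\chi'_{a(\lambda)}$ with $|a(\lambda)|<|a|$. Both sides of the proposition lie in $\chi'_a+E$. So it suffices to show that both are orthogonal to $E$.

\emph{The left side.} All weights $b+\Lambda$ with $b\in L$ are integral. We compare them by $\preceq$ modulo $\delta$. The table in Section \ref{aux} shows the following.
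\begin{itemize}
\item[$(*)$] If two such weights differ by a nonzero integer multiple of a root, then modulo $\delta$ they are exchanged by a reflection in $W$.
\end{itemize}
For integral $f$ and $g$ of levels $1$ and $-1$, put $[f,g]=\CT(fg\nabla)$. Since $\nabla/(1-e^{\beta_i})$ is $s_i$-invariant, $[\pi_if,g]=[f,\pi_ig]$. We claim that
\[[\cD_\xi,e^{-\eta}]\neq0\quad\Longrightarrow\quad\xi\preceq\eta .\]
If the bracket is nonzero, the finite parts of $\xi$ and $\eta$ are congruent modulo $\bar Q$, so $\eta\in W\xi$ by $(*)$. This proves the claim when $\xi$ has no inversions.

Assume the claim for $\xi$, let $t_i(\xi)>0$, and suppose that $[\cD_{s_i\xi},e^{-\eta}]=[\cD_\xi,\pi_ie^{-\eta}]\neq0$. Then some $e^{-\zeta}$ occurring in $\pi_ie^{-\eta}$ has $\xi\preceq\zeta$. So $s_i\xi\preceq\zeta^\uparrow$ by \eqref{lifting}. By the definition of $\pi_i$, either $\zeta^\uparrow=\eta$, or $\zeta^\uparrow\in\eta+\Z\beta_i$ and $|t_i(\zeta^\uparrow)|<|t_i(\eta)|$. In the second case $(*)$ gives a reflection exchanging $\zeta^\uparrow$ and $\eta$. Its hyperplane is parallel to the wall $t_i=0$ of the fundamental alcove, and it strictly separates that wall from $\eta$. So its positive root is an inversion of $\eta$, and $\zeta^\uparrow\preceq\eta$. This proves the claim.

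In particular $[\cD_{a+\Lambda},e^{-b-\Lambda}]=0$ when $|b|<|a|$. The Demazure operators of $R_0$ are self-adjoint and fix invariant functions. Hence $D^1_a$ is orthogonal to $E$.

\emph{The right side.} By triangularity, it suffices to show that the right sides for different $\mu$ are orthogonal to each other.

In case $A$ we use the identity $\prod(1+x_jy_u)=\sum_\mu P_\mu(x;p,t)P_{\mu'}(y;t,p)$ for Macdonald polynomials \cite[VI (5.4)]{Mac}. At $(p,t)=(0,q)$ we have $P_\mu=\bH_\mu$. The product does not depend on $q$, so comparison with $q=0$ identifies our right side with $P_{\mu'}(y;q,0)$. These polynomials are orthogonal for $\prod_{u\neq v}(y_u/y_v;q)_\infty=\nabla_0$ \cite[VI (9.5)]{Mac}.

In the other cases we use the Koornwinder polynomials $\mathcal K_\nu(x;p,t;z)$, where $z=(z_1,\ldots,z_4)$ \cite{Koo}. They are invariant under permutations and inversions of the variables, monic, triangular for the dominance order, and pairwise orthogonal for the weight
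\[\prod_j\frac{(x_j^{\pm2};p)_\infty}{\prod_{l=1}^4(z_lx_j^{\pm1};p)_\infty}\ \prod_{j<j'}\frac{(x_j^{\pm1}x_{j'}^{\pm1};p)_\infty}{(t\,x_j^{\pm1}x_{j'}^{\pm1};p)_\infty}.\]
Here one takes the product over all choices of signs. After the substitution $y\mapsto-y$, Mimachi's identity \cite{Mim} reads
\begin{equation}\label{mimachi}
\prod_{j\leq n}\prod_{u\leq m}(x_j+x_j^{-1}+y_u+y_u^{-1})=\sum_{\nu\subset(m^n)}\mathcal K_\nu(x;p,t;z)\,\mathcal K_{\hat\nu}(y;t,p;-z).
\end{equation}
Take $(p,t)=(0,q)$ and $z_3=z_4=0$. Take $(z_1,z_2)=(\sqrt q,-\sqrt q)$, $(q,-1)$ and $(q,0)$ in cases $C$, $B$ and $B'$ respectively. The weights remain continuous on the torus at these values, since the pole produced by $z_2=-1$ cancels. So \eqref{mimachi} and the orthogonality persist. The one-variable factors of the two weights are the following expressions, multiplied by their images under inversion.
\[
\begin{array}{c|c|c}
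C&(1-x^2)/(1-qx^2)&(y^2;q^2)_\infty\\
B&(1-x)/(1-qx)&(1+y)\,(qy^2;q^2)_\infty\\
B'&(1+x)(1-x)/(1-qx)&(1+y)\,(y;q)_\infty(qy^2;q^2)_\infty
\end{array}
\]
Put $\sigma(x)=\prod_j(x_j^{1/2}+x_j^{-1/2})$. By \eqref{HL}, the $\bH_\mu$ are orthogonal for $\prod_{\alpha\in\Phi}(1-e^\alpha)/(1-qe^\alpha)$. So $\mathcal K_{\bar\mu}(x)$ equals $\bH_\mu$ in cases $C$ and $B$, and $\bH_\mu/\sigma(x)$ in case $B'$.

Let $F_\mu$ be $\mathcal K_{\hat\mu}(y)$ in case $C$, and $\sigma(y)\mathcal K_{\hat\mu}(y)$ in cases $B$ and $B'$. By the last column, the $F_\mu$ are orthogonal for $\nabla_0$. As the left side of \eqref{mimachi} does not depend on $q$,
\[F_\mu=\sum_{\lambda\in\cB}K(\lambda,\mu)\,F_\lambda|_{q=0}.\]
In cases $C$ and $B'$ we have $F_\lambda|_{q=0}=\chi'_{a(\lambda)}$, and we are done. In case $B$ we have $F_\lambda|_{q=0}=(1+\tau)\chi'_{a(\lambda)}$, where $\tau$ inverts $y_m$. The map $\tau$ preserves $\nabla_0$ and exchanges the two classes of $L$ modulo $\bar Q$. Functions supported on different classes are orthogonal, so the conclusion is the same.
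\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By \eqref{product} and Proposition \ref{levelone}, the restriction of $K$ to $\cB$ is $\prod Z'_\kappa$. The set $\cB$ is closed downwards for the dominance order, so this restriction is also the product of the restrictions of the $Z_\kappa$. Lemma \ref{factor} gives $Z_\kappa=Z'_\kappa$ on $\cB$.
\end{proof}

\subsection{The explicit formula in type \texorpdfstring{$A$}{A}.}
It remains to translate the relation $\trianglelefteq_\kappa$.

\begin{proof}[Proof of Theorem \ref{mainA}]
By Proposition \ref{integer} and Theorem \ref{uniform}, we only have to show that $\lambda'\trianglelefteq_\kappa\mu'$ is equivalent to $\mu\leq_\kappa\lambda$.

Let $\kappa=h/d$ in lowest terms. For $a\in\Z^m$, the root $\alpha+j\delta$ has integral pairing with $a+\kappa\Lambda$ exactly when $d$ divides $j$. The pairing is then $(a,\alpha)+(j/d)h$. So, on finite parts, the order $\preceq$ is the same at level $\kappa$ as at level $h$. At level $h$ the function $\ell^\circ$ vanishes. Comparing the two descriptions of $Z_h$ in Proposition \ref{integer} and Theorem \ref{uniform}, we see that $\lambda'+\kappa\Lambda\preceq\mu'+\kappa\Lambda$ modulo $\delta$ if and only if
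\[\lambda-\mu=\sum_jc_j(\epsilon_j-\epsilon_{j+h})\qquad\text{with }c_j\in\N .\]

Assume this. For $0\leq u\leq n+1$, let $M_u(\mu)$ be the number of entries of $\mu'\in\Z^m$ equal to $u$. Thus $M_u(\mu)=\langle\mu,\alpha_u^\vee\rangle$ for $1\leq u\leq n$. With $g(v)=\#\{l\geq1:l\kappa\notin\Z,\ l\kappa<|v|\}$ we have
\begin{align*}
\ell^\circ(\mu'+\kappa\Lambda)&=\tfrac12\sum_{u,v}M_u(\mu)M_v(\mu)\,g(u-v),\\
M_v(\mu)-M_v(\lambda)&=\sum_jc_j\,(\delta_{v,j-1}-\delta_{v,j}-\delta_{v,j+h-1}+\delta_{v,j+h}).
\end{align*}
Put $g'(v)=g(v+1)-g(v)$. Since $g$ is even,
\[\ell^\circ(\mu'+\kappa\Lambda)-\ell^\circ(\lambda'+\kappa\Lambda)=\tfrac12\sum_{j,u}c_j\bigl(M_u(\mu)+M_u(\lambda)\bigr)\bigl(g'(u-j)-g'(u-j-h)\bigr).\]
Let $o(v)$ be the number of points of $\Z\kappa$ in the open interval $(v,v+1)$. This function has period $h$. We have $g'(v)=o(v)$ for $v\geq0$, and $g'(v)=-o(v)$ for $v<0$. So the last factor above is $2o(u-j)$ if $0\leq u-j<h$, and is zero otherwise. Therefore
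\[\ell^\circ(\mu'+\kappa\Lambda)-\ell^\circ(\lambda'+\kappa\Lambda)=\sum_jc_j\sum_{t=1}^{d-1}\langle\lambda+\mu,\alpha^\vee_{j+\lfloor t\kappa\rfloor}\rangle .\]
This vanishes exactly when \eqref{order} holds.
\end{proof}

\begin{remark}
The argument also gives $A^\kappa_{a(\mu)}=\sum_{\lambda\in\cB}Z_{>\kappa}(\lambda,\mu)\chi'_{a(\lambda)}$. So in type $A$, after conjugating partitions, the basis dual to $\bN^{k+1}$ consists of symmetrized affine Demazure atoms of level $k$.
\end{remark}

\section{The stable range in arbitrary type}\label{S5}

\begin{proof}[Proof of Theorem \ref{mainStable}(1)]
Let $\Psi=\Pgeq{i}$, and let $\Psi'=\Pgeq{j}$ with $j\in\{i,i+1\}$. Write $\CT$ for the coefficient of $e^0$. Weyl's formula gives
\begin{equation}\label{weyl}
(\bN^j_\lambda\mid\bC^\Psi_\mu)=\sum_{w\in W_f}(-1)^{\ell(w)}\CT\left(e^{w(\lambda+\rho)-\mu-\rho}\ \frac{\prod_{\alpha\in w\Psi'\setminus\Psi}(1-qe^{-\alpha})}{\prod_{\alpha\in\Psi\setminus w\Psi'}(1-qe^{-\alpha})}\right).
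\end{equation}
We show that the terms with $w\neq1$ vanish. Put $u=\rho^\vee-w\rho^\vee$ and $u'=\rho^\vee-w^{-1}\rho^\vee=-w^{-1}u$. Both are nonzero sums of simple coroots. The number $\langle\alpha,-u\rangle=\hgt(w^{-1}\alpha)-\hgt(\alpha)$ is nonpositive on $\Psi\setminus w\Psi'$, negative on $\Psi\setminus w\Psi$, and positive on $w\Psi\setminus\Psi$. If the term indexed by $w$ is nonzero, pairing its exponents with $-u$ therefore gives
\[0<\langle\lambda+\rho,u'\rangle+\langle\mu+\rho,u\rangle\leq\sum_{\alpha\in w\Psi\setminus\Psi}\langle\alpha,-u\rangle .\]
In particular $w\Psi\neq\Psi$. So the right side is strictly less than $\langle w\Sigma_i-\Sigma_i,-u\rangle=\langle\Sigma_i,u+u'\rangle$. By the definition of $g_i$,
\[\langle\mu,u\rangle<g_i\,\langle\rho,u+u'\rangle .\]
Write $u=\sum u_\alpha\alpha^\vee$ in terms of the simple coroots. For an invariant inner product, $|u|^2=2(\rho^\vee,u)=\sum u_\alpha|\alpha^\vee|^2$, and likewise for $u'$. Since $|u|=|u'|$, we get $\langle\rho,u'\rangle\leq r_\Phi\langle\rho,u\rangle$. Hence $\langle\mu,u\rangle<(r_\Phi+1)g_i\langle\rho,u\rangle$, contrary to the assumption on $\mu$.

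So only $w=1$ contributes to \eqref{weyl}. For $j=i$ this says that $(\bN^i_\lambda\mid\bC^\Psi_\mu)=\delta_{\lambda\mu}$ for all $\lambda$. Therefore
\[P_i(\lambda,\mu)=(\bN^{i+1}_\lambda\mid\bC^\Psi_\mu)=\CT\Bigl(e^{\lambda-\mu}\prod_{\alpha\in\Phi^i}(1-qe^{-\alpha})^{-1}\Bigr).\]
Distinct roots of height $i$ have nonpositive inner product, since their difference is not a root. As they are positive, they are linearly independent. The formula for $P_i$ follows.

Finally, let $\Phi$ be simply laced and let $\alpha$ be simple. Then $\langle\Sigma_i,\alpha^\vee\rangle$ is the number of $\gamma\in\Phi^i$ with $\langle\gamma,\alpha^\vee\rangle=1$. Two such roots are orthogonal, since otherwise their sum would be $\alpha$. By Bessel's inequality there are at most four of them. Four would have sum $2\alpha$, which their heights forbid. So $g_i\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainStable}(2)]
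Type $A$ is covered by Theorem \ref{mainA}. In the other types it suffices to find a negative coefficient in the expansion of some $\chi_\lambda$ in some basis $\bN^i$. We choose a simple root $\alpha$ below, and take $\lambda$ with $\langle\lambda,\alpha^\vee\rangle=0$ and all other coordinates large. Then $s_\alpha$ is the only reflection involved in straightening weights near $\lambda$.

Suppose that $r=r_\Phi>1$. Let $\alpha$ be the short simple root adjacent to a long simple root $\beta$, and put $\mu=\lambda-\alpha-\beta$. The only $\gamma\in\Pgeq{r+1}$ with $\chi_{\lambda-\gamma}=\pm\chi_\mu$ is $\gamma=\beta+r\alpha$, and the sign is negative. So $q\chi_\mu$ has coefficient $1$ in $\bN_\lambda^{r+1}$. Hence $q\bN^{r+1}_\mu$ has coefficient $-1$ in $\chi_\lambda$.

In types $D$ and $E$, let $\alpha$ be the trivalent node, with neighbours $\beta_1,\beta_2,\beta_3$. For $J\subset\{1,2,3\}$ put $\beta_J=\sum_{j\in J}\beta_j$, and let $\mu=\lambda-\alpha-\beta_{\{1,2,3\}}$. The dominant weights between $\mu$ and $\lambda$ are the $\lambda-\beta_J$ for all $J$, and the $\lambda-\alpha-\beta_J$ for $|J|\geq2$. The partition function formula gives
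\[K(\lambda,\lambda-\beta_J)=q^{|J|},\qquad K(\lambda,\lambda-\alpha-\beta_J)=q(1+q)^{|J|}-q^{|J|}.\]
Thus, in the expansion of $\chi_\lambda$, the coefficient of $\bN^2_{\lambda-\beta_J}$ is zero for $J\neq\emptyset$, and that of $\bN^2_{\lambda-\alpha-\beta_J}$ is $q+q^2$ for $|J|=2$. The coefficient of $\bN^2_\mu$ is then
\[q(1+q)^3-q^3-q^4-3q(q+q^2)=q-q^3.\qedhere\]
\end{proof}

\end{document}
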